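\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\slMath}{sl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{psmallmatrix}
  {\left(\begin{smallmatrix}}
  {\end{smallmatrix}\right)}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{exaIntro}[thmIntro]{Example}

\title[Products of two commutators]{Products of two commutators in matrix rings over Hermite rings and rings of finite stable rank}
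\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50. Secondary 15A23, 16K40, 19B10, 46L10.}

\begin{document}

\begin{abstract}
Let $R$ be a unital ring and let $n\geq 3$.
We prove that a matrix in $M_n(R)$ is a product of two additive commutators in each of the following cases: it has an invertible entry; it is invertible and the Bass stable rank of $R$ is less than $n$; or $R$ is a Hermite ring in the sense of Kaplansky.
It follows that every square matrix of size at least two over an arbitrary division ring is a product of two commutators.
For invertible $2$-by-$2$ matrices over rings of stable rank one, the optimal number of factors is three.
These results answer two questions of Bre\v{s}ar, Gardella and Thiel.
We also construct, in every size, an invertible matrix over a commutative ring that is not a product of any number of commutators.
\end{abstract}

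\maketitle

\section{Introduction}

All rings in this paper are unital, and a \emph{commutator} is an element of the form $[x,y]=xy-yx$.
Gardella and Thiel proved that, for every ring $R$ and every $n\geq 2$, each matrix in $M_n(R)$ is a sum of two products of pairs of commutators; see \cite[Theorem~5.4]{GT25}.
Over a field, a single product is enough.
This is due to Wu \cite{Wu89} in characteristic zero, and to Botha \cite[Theorem~4.1]{Bot97} in general.

Bre\v{s}ar, Gardella and Thiel \cite{BGT25} investigated how far Botha's theorem extends.
Let $A$ be an algebra over an infinite field, assume that $A$ has Bass stable rank one, and let $n\geq 3$.
They showed that every matrix in $\GL_n(A)$ is a product of \emph{three} commutators, and that the same holds for every matrix in $M_n(A)$ if $A$ is also right K-Hermite \cite[Theorems~3.7 and~3.9]{BGT25}.
Over division rings with infinite center, they obtained factorizations into two commutators \cite[Theorem~4.4]{BGT25}.
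They asked whether the infinite field and the restriction $n\geq3$ are needed in the first two results \cite[Question~3.10]{BGT25}, and whether the infinite center is needed in the third \cite[Question~4.6]{BGT25}.

Since then, Lee and Son have treated $n$-by-$n$ matrices over division rings whose center has more than $n$ elements, and have posed the general case again; see \cite[Question~16 and Theorem~17]{LS26}.
As for $n=1$, Bre\v{s}ar, Jang and Robert \cite{BJR25} proved that two commutators suffice in finite-dimensional noncommutative division algebras, while Klep and Vol\v{c}i\v{c} \cite[Corollary~5.3]{KV26} showed that the unit of a free skew field is not a product of commutators.

We answer both questions from \cite{BGT25}.
For $n\geq 3$, we moreover lower the number of factors from three to two, and we relax or remove the assumption of stable rank one.

\medskip

Some hypothesis is unavoidable.
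By \cite[Theorem~2.2]{BGT25}, there is a nilpotent $2$-by-$2$ matrix over a commutative ring that is not a product of commutators.
In Section~\ref{sec:NotProduct}, we show that neither invertibility nor large size rules out this behavior; see Theorem~\ref{thm:NotProduct}.

\begin{exaIntro}
\label{exaA}
For every $n\geq 2$, there are a commutative ring $R$ and a matrix in $\GL_n(R)$ that is not a product of commutators.
\end{exaIntro}

Section~\ref{sec:General} contains our main tool, a factorization criterion valid over all rings (Theorem~\ref{thm:Criterion}).
It rests on the observation that a matrix of trace zero is a commutator as soon as its first column is the second standard basis vector.
Its first consequences are Corollary~\ref{cor:UnitEntry} and Theorem~\ref{thm:Division}:

\begin{thmIntro}
\label{thmB}
Let $R$ be any ring and let $n\geq 3$.
Then every matrix in $M_n(R)$ that is triangular or has an invertible entry is a product of two commutators.
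If $D$ is any division ring and $n\geq 2$, then every matrix in $M_n(D)$ is a product of two commutators.
\end{thmIntro}

The main result of the paper is proved in Section~\ref{sec:StableRank}; see Theorems~\ref{thm:StableRank} and~\ref{thm:Hermite}.

\begin{thmIntro}
\label{thmC}
Let $R$ be a ring and let $n\geq 3$.
\begin{enumerate}
\item
If $R$ has Bass stable rank at most $n-1$, then every matrix in $\GL_n(R)$ is a product of two commutators.
\item
If $R$ is right or left K-Hermite, then every matrix in $M_n(R)$ is a product of two commutators.
\end{enumerate}
\end{thmIntro}

The number two is optimal already for fields, and Example~\ref{exaA} shows that the assumption on the stable rank cannot be omitted from~(1).
Statement~(2) covers~$\ZZ$, all commutative B\'ezout domains, and all unit-regular rings.
It also implies that every element of a von Neumann algebra of type $\mathrm{II}_1$ is a product of two commutators.

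Section~\ref{sec:SizeTwo} deals with $n=2$, where the answer is different; see Theorem~\ref{thm:SizeTwo} and Proposition~\ref{prp:NeedThree}.

\begin{thmIntro}
\label{thmD}
Let $R$ be a ring of Bass stable rank one.
Then every matrix in $\GL_2(R)$ is a product of three commutators, and so is every matrix in $M_2(R)$ if $R$ is right or left K-Hermite.
In neither statement can three be replaced by two, even if $R$ is a principal ideal domain.
\end{thmIntro}

Sections~\ref{sec:General} to~\ref{sec:SizeTwo} do not depend on Section~\ref{sec:NotProduct}.

\section{Invertible matrices that are not products of commutators}
\label{sec:NotProduct}

Over a commutative ring, commutators have trace zero.
In this section, we find a parity obstruction to writing an invertible matrix of continuous functions as a product of matrices of trace zero; see Theorem~\ref{thm:NotProduct}.

\medskip

Fix $n\geq 2$.
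Cohomology is taken with rational coefficients.
We need the following standard facts; see \cite{Kar78} for (a) and~(b), \cite{Hat02} for~(c), and \cite{AF59} for~(d).
\begin{enumerate}
\item[(a)]
The odd Chern character assigns classes $\ch_k(b)\in H^{2k+1}(Z)$ to each continuous map $b$ from a finite complex $Z$ to $\GL_n(\CC)$.
They are the pullbacks along $b$ of fixed classes on $\GL_n(\CC)$, they depend only on $[b]\in K^1(Z)$, and $\ch_k(bc)=\ch_k(b)+\ch_k(c)$.
If $Z=\Sigma P$ is a reduced suspension, then the Bott isomorphism $K^1(\Sigma P)\cong\widetilde{K}^0(P)$ and the suspension isomorphism in cohomology identify $\ch_k$ with the degree $2k$ part of the usual Chern character.
\item[(b)]
For $P=\CC P^{n-1}$ with tautological bundle $L$, the group $\widetilde{K}^0(P)$ is generated by $L^j-1$ for $j=1,\ldots,n-1$.
Further, $H^*(P)=\QQ[t]/(t^n)$, where $t=c_1(L)$, and the Chern character of $L^j$ is $e^{jt}$.
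\item[(c)]
$H^*(\SU(n))$ is an exterior algebra with one generator in each of the degrees $3,5,\ldots,2n-1$.
\item[(d)]
A smooth complex affine variety of complex dimension $m$ has no cohomology in degrees greater than $m$.
\end{enumerate}

Let $R$ be the ring of continuous functions $\SU(n)\to\CC$.
We identify $\GL_n(R)$ with the group of continuous maps $\SU(n)\to\GL_n(\CC)$, and we let $u\in\GL_n(R)$ be the inclusion map.

\begin{lma}
\label{lma:Degrees}
There are group homomorphisms $\lambda_1,\ldots,\lambda_{n-1}\colon\GL_n(R)\to\ZZ$ with the following properties:
\begin{enumerate}
\item
$\lambda_k(u)=1$ for all $k$.
\item
For each $b\in\GL_n(R)$, the integers $\lambda_1(b),\ldots,\lambda_{n-1}(b)$ have the same parity.
\item
If $b\in\GL_n(R)$ has trace zero, then $\lambda_k(b)=0$ for some $k$.
\end{enumerate}
\end{lma}
\begin{proof}
View $P=\CC P^{n-1}$ as the space of rank one orthogonal projections in $M_n(\CC)$, with a base point $p_0$.
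The formula
\[
\iota(\zeta,p)=(\zeta p+1-p)(\zeta p_0+1-p_0)^{-1}\qquad(\zeta\in S^1,\ p\in P)
\]
defines a map $\iota\colon\Sigma P\to\SU(n)$.
By the definition of the Bott map, $[u\circ\iota]$ corresponds to $L-1$.
For $k=1,\ldots,n-1$, set $\omega_k=\ch_k(u)$.
By~(a) and~(b), the class $\iota^*\omega_k$ corresponds to $t^k/k!$, which is nonzero.

Let $I\subseteq H^*(\SU(n))$ be the ideal spanned by the classes of positive degree.
Cup products of such classes vanish on a suspension, so $\iota^*(I^2)=0$ and hence $\omega_k\notin I^2$.
By~(c), it follows that $H^*(\SU(n))$ is the exterior algebra on $\omega_1,\ldots,\omega_{n-1}$.
We can thus define homomorphisms $\lambda_k\colon\GL_n(R)\to\QQ$ by
\[
\ch_k(b)\equiv\lambda_k(b)\,\omega_k \pmod{I^2},
\]
and these satisfy~(1).

Given $b\in\GL_n(R)$, the class $[b\circ\iota]$ corresponds to $\sum_j m_j(L^j-1)$ for some integers~$m_j$.
Applying $\iota^*$ to the above congruence gives $\lambda_k(b)=\sum_j m_jj^k$.
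This is an integer whose parity does not depend on $k\geq 1$, which proves~(2).

To prove~(3), consider
\[
Y=\{g\in M_n(\CC) : \det(g)=1,\ \tr(g)=0\}.
\]
The differential of $\det$ at $g\in Y$ is $h\mapsto\tr(g^{-1}h)$.
It is not proportional to $\tr$, because $g$ is not a scalar matrix.
Hence $Y$ is a smooth affine variety of dimension $n^2-2$, and $H^{n^2-1}(Y)=0$ by~(d).

Assume that $b$ has trace zero.
Since $\SU(n)$ is simply connected, $\det(b)=e^f$ for some $f\in R$.
Then $b$ is homotopic to $e^{-f/n}b$, which takes values in $Y$.
The product $\ch_1(b)\cdots\ch_{n-1}(b)$ is therefore pulled back from $Y$.
Its degree is $n^2-1$, so it vanishes.
On the other hand, since $I^n=0$, this product equals
\[
\lambda_1(b)\cdots\lambda_{n-1}(b)\,\omega_1\cdots\omega_{n-1}.
\]
As $\omega_1\cdots\omega_{n-1}\neq0$, some $\lambda_k(b)$ is zero.
\end{proof}

\begin{thm}
\label{thm:NotProduct}
The matrix $u\in\GL_n(R)$ is not a product of matrices of trace zero in $M_n(R)$.
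Consequently, it is not a product of commutators.
\end{thm}
\begin{proof}
Suppose that $u=b_1\cdots b_m$, where each $b_j$ has trace zero.
Taking determinants shows that each $b_j$ is invertible.
By Lemma~\ref{lma:Degrees}, the integers $\lambda_1(b_j)$ are even, while their sum is $\lambda_1(u)=1$.
This is a contradiction.
\end{proof}

For matrices that are not invertible, a bound on the stable rank does not help.
The argument of \cite[Section~2]{BGT25} shows this for $n=2$, and a small modification covers all sizes.

\begin{exa}
\label{exa:Local}
Let $F$ be a field, and let $C=F\oplus V$, where $V$ has zero multiplication and a basis $\{v_{jk}:1\leq j,k\leq n\}$.
Then $C$ is local and thus has Bass stable rank one.
Suppose that $(v_{jk})_{j,k}\in M_n(C)$ is a product of $m$ matrices of trace zero, and let $s_1,\ldots,s_m\in M_n(F)$ be their images modulo $V$.
Then $s_1\cdots s_m=0$, and comparing the coefficients of the $v_{jk}$ shows that the space
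\[
W=\sum_{i=1}^m s_1\cdots s_{i-1}\,\slMath_n(F)\,s_{i+1}\cdots s_m
\]
is all of $M_n(F)$.

However, $s_1\cdots s_m=0$ forces $W\neq M_n(F)$, by induction on $m$.
The case $m=1$ is clear.
If $s_1$ is invertible, then $s_2\cdots s_m=0$, so the first summand vanishes and the induction hypothesis applies to $s_1^{-1}W$.
The case where $s_m$ is invertible is symmetric.
Otherwise, there are a nonzero row $\eta$ and a nonzero column $\xi$ with $\eta s_1=0$ and $s_m\xi=0$, and then $\eta W\xi=0$.
Thus $(v_{jk})_{j,k}$ is not a product of commutators.
\end{exa}

\section{Matrices over arbitrary rings}
\label{sec:General}

In this section, we give a sufficient condition for a matrix over an arbitrary ring to be a product of two commutators; see Theorem~\ref{thm:Criterion}.
We then use it to settle the case of division rings; see Theorem~\ref{thm:Division}.

\medskip

Given a ring $R$, we regard $R^n$ as the right module of columns, with standard basis $e_1,\ldots,e_n$.
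The \emph{trace} $\tr(a)$ of $a\in M_n(R)$ is the sum of its diagonal entries.
It need not be invariant under similarity, but it is invariant under conjugation by permutation matrices.
Being a product of $k$ commutators is invariant under similarity.

The proof of the next lemma draws on three known devices.
Commutators with a nilpotent shift are used in \cite{Mes06,KP14}, and the final block identity is the one from the proof of \cite[Theorem~4.4]{BGT25}.
The idea of taking commutators with a cyclic matrix with eigenvalues $0$ and $1$, after a preparatory similarity, goes back to Laffey and Reams \cite{LR94}; see also \cite[Section~4]{Sta16}.
Over commutative principal ideal rings, the lemma is contained in Stasinski's theorem \cite{Sta16} that all matrices of trace zero are commutators.

\begin{lma}
\label{lma:Commutator}
Let $R$ be a ring, let $n\geq 2$, and let $a\in M_n(R)$ have trace zero.
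Assume that $ae_1=e_1r+e_j$ for some $r\in R$ and some $j\neq 1$.
Then $a$ is a commutator.
\end{lma}
\begin{proof}
After conjugating by a permutation matrix, we may assume that $j=2$.
Set $m=n-1$, and let $f$ be the first standard basis vector of $R^m$.
Then
\[
a=\begin{pmatrix} r & w\\ f & h\end{pmatrix}
\]
for a row $w\in M_{1,m}(R)$ and a matrix $h\in M_m(R)$ with $\tr(h)=-r$.

Let $s\in M_m(R)$ have entries $1$ directly below the diagonal and $0$ elsewhere.
If $y\in M_m(R)$ has rows $y_1,\ldots,y_m$, then for $i\geq 2$ the $i$-th row of $[s,y]$ is $y_{i-1}-y_is$.
Denote the rows of $h$ by $h_1,\ldots,h_m$, and define $y$ recursively by
\[
y_m=0,\qquad y_{i-1}=h_i+y_is\quad(i=m,\ldots,2).
\]
Then $[s,y]$ and $h$ differ at most in the first row, so
\[
[s,y]=h+f\xi
\]
for some $\xi\in M_{1,m}(R)$.
Since the entries of $s$ are central, $[s,y]$ has trace zero.
Hence the first entry of $\xi$ is $-\tr(h)$, that is, $\xi f=r$.
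With $w'=r\xi+w-\xi[s,y]$, we obtain
\[
\begin{pmatrix} 1 & -\xi\\ 0 & 1_m\end{pmatrix}
\begin{pmatrix} r & w\\ f & h\end{pmatrix}
\begin{pmatrix} 1 & \xi\\ 0 & 1_m\end{pmatrix}
=\begin{pmatrix} 0 & w'\\ f & [s,y]\end{pmatrix}.
\]
As $s$ is nilpotent, $1_m-s$ is invertible, and
\[
\begin{pmatrix} 0 & w'\\ f & [s,y]\end{pmatrix}
=\left[
\begin{pmatrix} 1 & 0\\ 0 & s\end{pmatrix},
\begin{pmatrix} 0 & w'(1_m-s)^{-1}\\ (s-1_m)^{-1}f & y\end{pmatrix}
\right].
\]
Thus $a$ is similar to a commutator.
\end{proof}

For $n\geq 3$, there is enough room to correct the traces of two factors independently of each other.

\begin{prp}
\label{prp:TwoFactors}
Let $R$ be a ring, let $n\geq 3$, and let $b,c\in M_n(R)$ satisfy $be_1=e_2$ and $ce_1=e_3$.
Then there exists $t\in\GL_n(R)$ such that $bt$ and $t^{-1}c$ are commutators.
In particular, $bc$ is a product of two commutators.
\end{prp}
\begin{proof}
Consider the row
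\[
\eta=\begin{pmatrix} 0 & -\tr(b) & \tr(c) & 0 & \cdots & 0\end{pmatrix}\in M_{1,n}(R),
\]
and set $t=1_n+e_1\eta$.
Since $\eta e_1=0$, the matrix $t$ is invertible with inverse $1_n-e_1\eta$.

The matrix $bt=b+e_2\eta$ has first column $e_2$, and its trace is $\tr(b)+\eta e_2=0$.
Next, we have $\eta ce_1=\eta e_3=\tr(c)$.
Hence $t^{-1}c=c-e_1\eta c$ has first column $e_3-e_1\tr(c)$, and its trace is $\tr(c)-\eta ce_1=0$.
Both matrices are commutators by Lemma~\ref{lma:Commutator}.
\end{proof}

We call a pair $(x,z)$ of vectors in $R^n$ \emph{completable} if $x$ and $z$ are the first two columns of a matrix in $\GL_n(R)$.
By permuting columns, they can then be placed in any two distinct positions.
Completability is preserved by the action of $\GL_n(R)$.

\begin{thm}
\label{thm:Criterion}
Let $R$ be a ring, let $n\geq 3$, and let $a\in M_n(R)$.
Assume that there are $x,y,z\in R^n$ and $d\in R$ such that
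\[
ax=yd
\]
and such that $(x,z)$ and $(y,z)$ are completable.
Then $a$ is a product of two commutators.
\end{thm}
\begin{proof}
Choose $h\in\GL_n(R)$ with $he_1=z$ and $he_2=y$.
Replacing $a$ by $h^{-1}ah$, and $x,y,z$ by their images under $h^{-1}$, we may assume that $z=e_1$ and $y=e_2$.

Since $(x,e_1)$ is completable, there is $g\in\GL_n(R)$ with $ge_1=x$ and $ge_3=e_1$.
The first column of $ag$ is $e_2d$.
Let $b$ be the matrix obtained from $ag$ by replacing this column by $e_2$, and set $\delta=\diag(d,1,\ldots,1)$.
Then $ag=b\delta$, so $a=bc$ with $c=\delta g^{-1}$.
We have $be_1=e_2$ and $ce_1=\delta e_3=e_3$, and Proposition~\ref{prp:TwoFactors} applies.
\end{proof}

Note that $d$ is arbitrary in Theorem~\ref{thm:Criterion}.
This is what allows us to treat matrices whose entries all lie in a proper ideal.

If the $j$-th entry of $y\in R^n$ is invertible, then replacing the $j$-th column of $1_n$ by $y$ gives an invertible matrix.
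We record the consequence:
\begin{equation}
\label{eq:Completable}
\text{if $y_j$ is invertible and $l\neq j$, then $(y,e_l)$ is completable.}
\end{equation}

For algebras over infinite fields, the triangular case of the next result is \cite[Theorem~3.3]{BGT25}.

\begin{cor}
\label{cor:UnitEntry}
Let $R$ be a ring and let $n\geq 3$.
If $a\in M_n(R)$ is triangular or has an invertible entry, then $a$ is a product of two commutators.
\end{cor}
\begin{proof}
We apply Theorem~\ref{thm:Criterion}.
If $a$ is upper triangular, take $x=y=e_1$, $z=e_2$ and $d=a_{11}$.
If $a$ is lower triangular, take $x=y=e_n$, $z=e_1$ and $d=a_{nn}$.
If $a_{jk}$ is invertible, choose $l\notin\{j,k\}$, and take $x=e_k$, $y=ae_k$, $z=e_l$ and $d=1$.
In each case, both pairs are completable by~\eqref{eq:Completable}.
\end{proof}

In size two, the position of the invertible entry matters.
The following extends \cite[Proposition~4.2]{BGT25} in part.

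\begin{lma}
\label{lma:SizeTwo}
Let $R$ be a ring.
If $a\in M_2(R)$ is diagonal or has an invertible off-diagonal entry, then $a$ is a product of two commutators.
\end{lma}
\begin{proof}
We have
$\begin{psmallmatrix} p&0\\0&q\end{psmallmatrix}
=\begin{psmallmatrix} 0&p\\1&0\end{psmallmatrix}
\begin{psmallmatrix} 0&q\\1&0\end{psmallmatrix}$,
and both factors are commutators by Lemma~\ref{lma:Commutator}.

In the second case, after conjugating by a permutation matrix we may assume that $a_{21}$ is invertible.
Then the matrix $g$ with columns $e_1$ and $ae_1$ is invertible, and there are $p,q\in R$ such that
\[
g^{-1}ag=\begin{pmatrix} 0&p\\1&q\end{pmatrix}
=\begin{pmatrix} -1&-q\\0&1\end{pmatrix}
\begin{pmatrix} -q&-p-q^2\\1&q\end{pmatrix}.
\]
The first factor equals
$\left[\begin{psmallmatrix} 0&1\\0&0\end{psmallmatrix},
\begin{psmallmatrix} 0&0\\-1&-q\end{psmallmatrix}\right]$,
and the second is a commutator by Lemma~\ref{lma:Commutator}.
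\end{proof}

We can now answer \cite[Question~4.6]{BGT25} and \cite[Question~16]{LS26}.

\begin{thm}
\label{thm:Division}
Let $D$ be a division ring and let $n\geq 2$.
Then every matrix in $M_n(D)$ is a product of two commutators.
\end{thm}
\begin{proof}
A matrix over $D$ is diagonal or has an invertible off-diagonal entry.
Apply Lemma~\ref{lma:SizeTwo} if $n=2$, and Corollary~\ref{cor:UnitEntry} if $n\geq 3$.
\end{proof}

\section{Matrices over rings with finite Bass stable rank}
\label{sec:StableRank}

We now show that a bound on the stable rank supplies the vector $z$ required in Theorem~\ref{thm:Criterion}.
This gives the factorization of invertible matrices (Theorem~\ref{thm:StableRank}), and of all matrices over K-Hermite rings (Theorem~\ref{thm:Hermite}).

\medskip

A vector $x\in R^n$ is \emph{unimodular} if $Rx_1+\cdots+Rx_n=R$.
Columns of invertible matrices are unimodular, and $\GL_n(R)$ preserves unimodularity.
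The ring $R$ has \emph{Bass stable rank at most $m$}, written $\sr(R)\leq m$, if for every unimodular $x\in R^{m+1}$ there are $t_1,\ldots,t_m\in R$ such that the vector in $R^m$ with entries $x_i+t_ix_{m+1}$ is unimodular.
By \cite[Theorems~1 and~2]{Vas71}, this condition for $m$ implies it for all larger integers, and it holds for $R$ if and only if it holds for the opposite ring $R^{\mathrm{op}}$.

\begin{lma}
\label{lma:Position}
Let $n\geq 2$, let $R$ be a ring with $\sr(R)\leq n-1$, and let $x,y\in R^n$ be unimodular.
\begin{enumerate}
\item
The vector $x$ is a column of a matrix in $\GL_n(R)$.
\item
If $n\geq 3$, then there is $z\in R^n$ such that $(x,z)$ and $(y,z)$ are completable.
\end{enumerate}
\end{lma}
\begin{proof}
Let $v\in R^n$ be unimodular.
By adding left multiples of the last entry to the others, we can make the first $n-1$ entries generate $R$ as a left ideal.
By then adding left multiples of these entries to the last one, we can make the last entry equal to $1$.
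In other words, there is a matrix of the form
\[
g_v=\begin{pmatrix} 1_{n-1}&0\\ \ast&1\end{pmatrix}
\begin{pmatrix} 1_{n-1}&\ast\\ 0&1\end{pmatrix}\in\GL_n(R)
\]
such that the last entry of $g_vv$ is $1$.
By~\eqref{eq:Completable}, $g_vv$ is a column of an invertible matrix, and hence so is $v$.
This proves the well-known statement~(1).

For~(2), we may assume by~(1) that $x=e_1$.
The form of $g_y$ shows that the first entry of $g_yx$ is $1$, and the last entry of $g_yy$ is $1$ by construction.
Since $n\geq 3$, both $(g_yx,e_2)$ and $(g_yy,e_2)$ are completable by~\eqref{eq:Completable}.
Take $z=g_y^{-1}e_2$.
\end{proof}

\begin{thm}
\label{thm:StableRank}
Let $n\geq 3$, let $R$ be a ring with $\sr(R)\leq n-1$, and let $a\in M_n(R)$.
If $ax=yd$ for some unimodular $x,y\in R^n$ and some $d\in R$, then $a$ is a product of two commutators.
In particular, this holds for every matrix with a unimodular column, and so for every matrix in $\GL_n(R)$.
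\end{thm}
\begin{proof}
Combine Lemma~\ref{lma:Position}(2) with Theorem~\ref{thm:Criterion}.
If the $k$-th column of $a$ is unimodular, take $x=e_k$, $y=ae_k$ and $d=1$.
\end{proof}

A ring $R$ is \emph{right K-Hermite} if each row in $M_{1,2}(R)$ can be brought to the form $\begin{pmatrix} d&0\end{pmatrix}$ by right multiplication with a matrix in $\GL_2(R)$.
It is \emph{left K-Hermite} if $R^{\mathrm{op}}$ is right K-Hermite.
The two parts of the next lemma go back to Kaplansky \cite[Theorem~3.5]{Kap49} and to Menal and Moncasi \cite[Proposition~8]{MM82}, respectively.
We include the short proofs.

\begin{lma}
\label{lma:Hermite}
Let $R$ be a right K-Hermite ring.
\begin{enumerate}
\item
For every $a\in M_n(R)$, there are a unimodular $x\in R^n$ and $d\in R$ with $ax=e_nd$.
\item
We have $\sr(R)\leq 2$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Operating on two columns at a time, we can clear the entries to the right of the diagonal, row by row from the top.
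Thus $ag$ is lower triangular for some $g\in\GL_n(R)$, and we take $x=ge_n$.

(2) We verify the condition for $R^{\mathrm{op}}$.
Let $r_1R+r_2R+r_3R=R$, and choose $q\in\GL_2(R)$ with $\begin{pmatrix} r_1&r_2\end{pmatrix}q=\begin{pmatrix} d&0\end{pmatrix}$.
Then $dR+r_3R=R$, so the entries of
\[
\begin{pmatrix} r_1&r_2\end{pmatrix}+r_3\begin{pmatrix} 0&1\end{pmatrix}q^{-1}
=\begin{pmatrix} d&r_3\end{pmatrix}q^{-1}
\]
generate $R$ as a right ideal.
\end{proof}

\begin{thm}
\label{thm:Hermite}
Let $R$ be a right or left K-Hermite ring, and let $n\geq 3$.
Then every matrix in $M_n(R)$ is a product of two commutators.
\end{thm}
\begin{proof}
For right K-Hermite rings, this follows from Lemma~\ref{lma:Hermite} and Theorem~\ref{thm:StableRank}, since $\sr(R)\leq2\leq n-1$.
The other case follows because transposition is an anti-isomorphism $M_n(R)\to M_n(R^{\mathrm{op}})$, and anti-isomorphisms preserve products of $k$ commutators.
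\end{proof}

By Example~\ref{exa:Local}, the K-Hermite property cannot be replaced here by any bound on the stable rank.
We close the section with some applications.

\begin{exa}
Commutative B\'ezout domains are K-Hermite.
Indeed, a nonzero row can be written as $d\begin{pmatrix} p&q\end{pmatrix}$ with $pr+qs=1$ for some $r,s$, and one multiplies it by $\begin{psmallmatrix} r&-q\\ s&p\end{psmallmatrix}$.
Hence Theorem~\ref{thm:Hermite} applies to $\ZZ$ and to the polynomial ring $F[X]$ over a field, neither of which has stable rank one.
It also applies to all unit-regular rings, which are right K-Hermite; see \cite[Example~3.13]{BGT25}.
\end{exa}

\begin{exa}
Let $B$ be a finite von Neumann algebra, let $p,q\in B$, and set $m=\begin{psmallmatrix} p&q\\0&0\end{psmallmatrix}$.
Since $M_2(B)$ is finite, there is a unitary $w\in M_2(B)$ with $m=(mm^*)^{1/2}w$.
Then $\begin{pmatrix} p&q\end{pmatrix}w^*=\begin{pmatrix} (pp^*+qq^*)^{1/2}&0\end{pmatrix}$, so $B$ is right K-Hermite.

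A von Neumann algebra of type $\mathrm{II}_1$ is isomorphic to $M_3(B)$ for such a $B$.
Each of its elements is therefore a product of two commutators.
\end{exa}

Theorem~\ref{thm:NotProduct} shows that $\sr(R)$ has to be restricted in Theorem~\ref{thm:StableRank}, but it does not identify the best bound.

\begin{qst}
Given $n\geq 3$, what is the largest $m$ such that every matrix in $\GL_n(R)$ is a product of two commutators whenever $\sr(R)\leq m$?
\end{qst}

\section{Matrices of size two}
\label{sec:SizeTwo}

In this section, we complete the answer to \cite[Question~3.10]{BGT25} by treating the case $n=2$; see Theorem~\ref{thm:SizeTwo}.
We then show that three factors can be necessary; see Proposition~\ref{prp:NeedThree}.

\medskip

We will use that left invertible elements in a ring of Bass stable rank one are invertible; see \cite{Vas84}.

\begin{thm}
\label{thm:SizeTwo}
Let $R$ be a ring of Bass stable rank one, and let $a\in M_2(R)$.
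If $a$ is invertible, or if $R$ is right or left K-Hermite, then $a$ is a product of three commutators.
\end{thm}
\begin{proof}
As in Theorem~\ref{thm:Hermite}, the left K-Hermite case reduces to the right one.
In the remaining cases, we have $ax=yd$ for some unimodular $x,y\in R^2$ and $d\in R$: use $x=e_1$ and $y=ae_1$ if $a$ is invertible, and Lemma~\ref{lma:Hermite}(1) otherwise.
By Lemma~\ref{lma:Position}(1), after a similarity we may assume that $y=e_2$.

Choose $r\in R$ such that $x_2+rx_1$ is invertible.
The matrix $\begin{psmallmatrix} 1&0\\ r&1\end{psmallmatrix}$ fixes $e_2$, so after conjugating by it we may further assume that $x_2$ is invertible.
The first entry of $ax=e_2d$ gives $a_{11}x_1+a_{12}x_2=0$.
Therefore
\[
a=\begin{pmatrix} 0&a_{11}\\ 1&0\end{pmatrix}
\begin{pmatrix} a_{21}&a_{22}\\ 1&-x_1x_2^{-1}\end{pmatrix}.
\]
The first factor is a commutator by Lemma~\ref{lma:Commutator}, and the second is a product of two commutators by Lemma~\ref{lma:SizeTwo}.
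\end{proof}

The next example also shows that the assumption $n\geq 3$ is needed in both parts of Theorem~\ref{thmC}, and for matrices with an invertible entry in Theorem~\ref{thmB}.

\begin{prp}
\label{prp:NeedThree}
Let $S$ consist of $23$ and all primes congruent to $-1$ modulo~$23$, and let $R=\ZZ[\,p^{-1}:p\in S\,]$.
Then $R$ is a principal ideal domain of Bass stable rank one, and
\[
a=\begin{pmatrix} -1&-6\\ 4&1\end{pmatrix}\in\GL_2(R)
\]
is not a product of two commutators.
\end{prp}
\begin{proof}
The ring $R$ is a localization of $\ZZ$, hence a principal ideal domain, and $\det(a)=23$ is a unit.
Let $r,s\in R$ satisfy $Rr+Rs=R$.
We need a unit in $r+Rs$, and we may assume that $s\neq 0$.
Then $Rs=Rm$ for a positive integer $m$ without prime factors in $S$, and $r$ represents a unit of $R/Rm\cong\ZZ/m\ZZ$.
By Dirichlet's theorem, there is a prime that is congruent to $r$ modulo $Rm$ and to $-1$ modulo $23$.
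This prime is the desired unit, so $\sr(R)=1$.

Suppose that $a=bc$, where $b,c\in M_2(R)$ have trace zero, and write $b=\begin{psmallmatrix} x&y\\ z&-x\end{psmallmatrix}$.
Since $b^2$ is a scalar matrix, $ba=b^2c$ has trace zero.
This says that $x=2y-3z$.
As $\det(b)$ divides $\det(a)$, it follows that
\[
q=-\det(b)=4y^2-11yz+9z^2
\]
is a unit of $R$.
After multiplying $b$ by a unit, we may assume that $y,z\in\ZZ$.
Their greatest common divisor divides $q$ and is thus a unit, so we may also assume that they are coprime.
We have
\begin{equation}
\label{eq:Form}
16q=(8y-11z)^2+23z^2,
\end{equation}
and so $q$ is a positive integer whose prime factors belong to $S$.

If $p\equiv-1\pmod{23}$ is prime, then $-23$ is not a square modulo $p$, by quadratic reciprocity.
If $p$ divided $q$, then by~\eqref{eq:Form} it would divide $z$ and then $y$.
Hence $q$ is a power of $23$.
If $q=1$, then \eqref{eq:Form} gives $z=0$ and $64y^2=16$, which is impossible.
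Therefore $23$ divides $q$, so $8y-11z=23w$ for some $w\in\ZZ$, and
\[
16q/23=23w^2+z^2.
\]
If $23^2$ divided $q$, then $23$ would divide $z$ and then $y$.
Thus $q=23$, which forces $w=0$ and $z=\pm4$.
Then $8y=\pm44$, a contradiction.
\end{proof}

\end{document}
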